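\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Val}{\mathit{Val}}
\newcommand{\Var}{\mathit{Var}}
\newcommand{\Img}{\mathrm{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathbb N}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\sarc}{\xrightarrow{>}}
\newcommand{\warc}{\xrightarrow{\ge}}

\title{Ranking Functions for Size-Change Termination\\ Below the Factorial Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A size-change termination proof can be certified by a global ranking function.
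For fan-out free or fan-in free size-change graphs with $n$ variables, Ben-Amram
and Lee express such a function as a minimum, or maximum, of up to $n!$ vectors
per flow-point. Ben-Amram's later construction for arbitrary graphs has size
$2^{\Theta(n\log n)}$ as well.

We show that for both classes, a ranking function of the same kind can be
written as a system of equations of size $n2^{n-1}$, computed in time $O(n2^n)$
per graph, or as a single expression of size at most $4^{n-1}$. For arbitrary
instances we obtain size $n(6d+3)^n$. The parameter $d<n$ is computable in
polynomial time, and is zero for fan-out free, fan-in free and strict instances.

The order of growth $2^{\Theta(n\log(d+2))}$ is optimal for every
representation of ranking functions. We also answer a question of Ben-Amram and
Lee: multiset orders do not reduce the number of vectors, whose worst case is
exactly $n!$.
\end{abstract}

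\section{Introduction}

Size-Change Termination (SCT), due to Lee, Jones and Ben-Amram~\cite{LJB},
proves that a program terminates using one graph for each transition. The graph
records which new values are bounded by which old ones. The usual decision
procedures reason about all compositions of these graphs. A \emph{global ranking
function} packs the proof into one object, a map from states to a well-founded
set, which can be checked one transition at a time. This paper asks how large
that object has to be.

Lee~\cite{Lee} constructed ranking functions for all terminating instances, with
a triply exponential bound on their size. Ben-Amram and Lee~\cite{BL09} treated
\emph{fan-out free} and \emph{fan-in free} graphs. The latter are common in
benchmarks~\cite{BL07} and also arise from cyclic proofs~\cite{BLO}. With $n$
variables, their function is a lexicographic minimum or maximum of at most $n!$
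vectors per flow-point, found by an algorithm that may take doubly exponential
time. They proved that $(n-1)!$ vectors may be necessary. For vectors containing
multisets under the dual multiset order, their lower bound dropped to
$2^{\Omega(n)}$, and they asked whether $2^{O(n)}$ such vectors always suffice.
Ben-Amram~\cite{BA10} then gave a construction for all instances, in time
$2^{O(n\log n)}$ per graph. It has a case for every ordering of the variables, so
the factorial remains.

The lower bound of~\cite{BL09} counts the vectors that a function can return.
This leaves room for an expression that is much shorter than the list of its
vectors. Consider, for example, a loop over natural numbers $x_1,\dots,x_n$. Each
iteration picks $i\ne j$, lowers $x_i$ to a value below both $x_i$ and $x_j$, and
gives $x_j$ an arbitrary value. When $j>i$, the new $x_i$ is also allowed to
equal the old $x_j$. We shall see that this loop needs $n!$ vectors. Yet it is
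ranked by $R_\emptyset$, where $R_{\{1,\dots,n\}}$ is a constant and
\begin{equation}\label{eq:example}
R_S=\Big\langle\sum_{i\in S}i\Big\rangle\cdot
\min_{i\notin S}\big(\tup{x_i}\cdot R_{S\cup\{i\}}\big)
\qquad\text{for } S\subsetneq\{1,\dots,n\}.
\end{equation}
The dot denotes concatenation. There are only $2^n$ equations, because the rest
of a vector depends on the \emph{set} of variables already listed, and not on
their order. Our main result is that this can be arranged for every fan-out free
or fan-in free instance.

\paragraph{Contributions of this work.}
Consider a terminating instance with $m$ flow-points, $e$ graphs and $n$
variables per flow-point. Sizes count occurrences of variables, per flow-point.
\begin{itemize}
\item A fan-out free or fan-in free instance has a ranking function of the form
used in~\cite{BL09}, given by equations of size at most $n2^{n-1}$ in place of
$n\cdot n!$. It is computed in time $O((m+e)n2^n)$ (Theorem~\ref{thm:fan}). The
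same function has an ordinary expression, with no sharing, of size at most
$4^{n-1}$ (Theorem~\ref{thm:expr}). Both constructions are exactly optimal in
their formats (Theorem~\ref{thm:optimal}).
\item An arbitrary instance has a ranking function of size at most $n(6d+3)^n$,
where $d$ is its \emph{critical degree} (Theorem~\ref{thm:general}). This is
$2^{O(n)}$ for bounded $d$, and is exponentially smaller than $n!$ even for
$d=n/20$.
\item Multisets do not reduce the number of vectors. The loop above needs $n!$
of them, under any extension of the simple multiset order
(Theorem~\ref{thm:multisets}).
\item Under any encoding, ranking functions for critical degree at most $d$ need
$2^{\Omega(n\log(d+2))}$ bits in the worst case (Theorem~\ref{thm:bits}). In
particular, the factorial cannot be removed for general SCT.
\end{itemize}

Several ingredients come from earlier work. Thread preservers are
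from~\cite{BL07}, and minima of maxima over sets of variables are
from~\cite{Lee}. Freezing a thread, ranking the residual system, and splitting
flow-points by the order of the variables are the method of~\cite{BA10}, which is
the closest to ours. Pairs of a flow-point and a set of variables appear in a
pigeonhole argument in~\cite{BL09}. What is new in our construction is that one
residual problem serves all the orders in which a set can be frozen, and that
only certain pairs of variables need to be compared in advance. The resulting
saving is of the kind familiar from the Held--Karp algorithm~\cite{HK}.

For the \emph{decision} problem, a $2^{O(n)}$ bound for fan-in free instances
with one flow-point follows from the work of Fogarty and Vardi~\cite{FV} on
B\"uchi complementation. A similar bound holds for complementing finitely
ambiguous automata~\cite{LVZ}. These constructions produce automata rather than
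ranking expressions. Zuleger~\cite{Z} constructs ranking functions for fan-out
free systems with a different objective, namely that their values give
asymptotically precise bounds on running time.

\paragraph{Structure of this paper.}
Sections~\ref{sec:defs} and~\ref{sec:prev} contain definitions and earlier
results. Section~\ref{sec:basic} develops the basic construction. It is applied
to fan-out free and fan-in free instances in Section~\ref{sec:fan}, and to all
instances in Section~\ref{sec:general}. Section~\ref{sec:lower} proves the lower
bounds, and Section~\ref{sec:concl} lists what remains open.

\section{Definitions}\label{sec:defs}

We follow the terminology of~\cite{BL09}.

\subsection{Program representation and the SCT condition}

Values belong to a well-ordered set $\Val$. An \emph{instance} $\G$ has $m$
\emph{flow-points} and $e$ \emph{size-change graphs}. Each flow-point $f$ has its
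own set $\Var(f)$ of $n\ge1$ variables. In auxiliary instances we let this number
depend on $f$. A size-change graph $G:f\to g$ is a set of arcs $x\to y$ with
$x\in\Var(f)$ and $y\in\Var(g)$, at most one for each pair. An arc is either
\emph{strict}, $x\sarc y$, or \emph{non-strict}, $x\warc y$. The
\emph{control-flow graph} (CFG) has an edge from $f$ to $g$ for each $G:f\to g$.
We do not assume that it is strongly connected.

A \emph{store} at $f$ is a map $\sigma:\Var(f)\to\Val$. We write
$G\models\sigma\mapsto\sigma'$, and call this a \emph{transition}, if
$\sigma(x)>\sigma'(y)$ for every strict arc $x\to y$ of $G$ and
$\sigma(x)\ge\sigma'(y)$ for every non-strict one. A \emph{run} is a sequence of
consecutive transitions.

A \emph{multipath} is a sequence $G_1G_2\cdots$ of graphs along a walk in the
CFG. It is viewed as a layered graph, in which the targets of $G_t$ are the
sources of $G_{t+1}$. A \emph{thread} is a path in this layered graph, starting
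at any layer. It is \emph{complete} if it meets every layer, \emph{descending} if
it has a strict arc, and \emph{infinitely descending} if it has infinitely many.
The instance \emph{satisfies SCT}, or is \emph{terminating}, if every infinite
multipath has an infinitely descending thread.

For $U\subseteq\Var(f)$ and $G:f\to g$, let $\Img(U,G)$ be the set of targets of
the arcs that leave $U$. We write $S+x$ for $S\cup\{x\}$.

\subsection{Subclasses of SCT}

An instance is \emph{fan-out free} if no two arcs of one graph have the same
source, and \emph{fan-in free} if no two have the same target. It is
\emph{strict} if all arcs are strict. The \emph{transpose} $\G^t$ is obtained by
reversing all graphs and their arcs, keeping the labels. Transposition exchanges
the first two classes.

\subsection{Ranking functions}

A \emph{ranking function} is a family of maps $\rho_f$, from stores at $f$ to a
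common well-founded set, such that $\rho_f(\sigma)>\rho_g(\sigma')$ whenever
$G:f\to g$ and $G\models\sigma\mapsto\sigma'$.

Our functions return tuples, which are ordered lexicographically. A \emph{vector}
is a tuple of variables and natural constants. It is \emph{simple} if it has the
form $\tup{c_0,y_1,c_1,\dots,y_n,c_n}$, where $y_1,\dots,y_n$ lists each variable
once. An \emph{expression} is built from vectors by concatenation, $\min$ and
$\max$. The operands of a $\min$ or $\max$ must have the same length, with
constants in the same positions. Consequently
\begin{equation}\label{eq:distr}
(\min A)\cdot(\min B)=\min\{\mathbf u\cdot\mathbf v\mid \mathbf u\in A,\ \mathbf v\in B\},
\end{equation}
and likewise for $\max$. A \emph{system of equations} is a non-recursive list of
named expressions that may use one another's names.

\paragraph{Complexity measures.}
The \emph{size} of an expression or system is its number of occurrences of
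variables. In our constructions the total number of symbols is proportional to
the size. Running times refer to a RAM in which a set of variables, or the index
of a graph or flow-point, fits in a word.

\section{Some Previous Results}\label{sec:prev}

\subsection{The known upper bounds}

The next two theorems are quoted for comparison. Let $B_n$ be the ordered Bell
number, which counts the orderings of $n$ elements with ties allowed. Thus
$B_n\ge n!$.

\begin{thm}[\cite{BL09}]\label{thm:BL}
A terminating fan-out free instance has a ranking function in which each
$\rho_f$ is the minimum of at most $n!$ simple vectors. For fan-in free instances
the same holds with the maximum.
\end{thm}

\begin{thm}[\cite{BA10}]\label{thm:BA}
Every terminating instance has a ranking function in which each $\rho_f$ selects
one of at most $B_n$ vectors of length $O(n)$, according to the ordering of the
variables. It can be constructed in time $(m+e)2^{O(n\log n)}$.
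\end{thm}

\subsection{Thread preservers}

A \emph{thread preserver} is a set $P$ of variables such that, for every
$G:f\to g$, each $x\in P\cap\Var(f)$ has an arc in $G$ to a member of $P$. We use
two facts from~\cite{BL07}. Every instance has a largest thread preserver, which
can be computed in linear time. Also, $\G$ is terminating if and only if $\G^t$
is.

The \emph{end set} of a finite multipath is the set of variables at which its
complete threads end. The empty multipath at $f$ has end set $\Var(f)$. If $U$ is
an end set at $f$ and $G:f\to g$, then $\Img(U,G)$ is an end set at $g$. The
following lemma is essentially from~\cite[\S6]{BL07}. We prove it in the form
that we need.

\begin{lem}\label{lem:tp}
Let $\R$ be a fan-out free instance in which every CFG edge lies within a
strongly connected component (SCC), and every end set is non-empty. Then the
largest thread preserver of $\R$ contains a variable of every flow-point.
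\end{lem}

\begin{proof}
Consider one SCC, and let $r\ge1$ be the least size of an end set in it. Let $U$
be an end set of size $r$ at $f$, and let $G:f\to g$. By fan-out freedom, the end
set $\Img(U,G)$ has size at most $r$. Its size is therefore exactly $r$, and so
every member of $U$ has an arc into it. Hence the union of the end sets of size
$r$ is a thread preserver. By strong connectivity, every flow-point of the SCC
has an end set of size $r$.
\end{proof}

\section{The Basic Construction}\label{sec:basic}

Suppose that we compare the vectors of two consecutive states from left to right.
As long as the comparison is undecided, we expect the variables read so far to be
paired by non-strict arcs. Our construction remembers only which two sets are
paired. It has two parts:
\begin{itemize}
\item a table indexed by sets of variables, with local conditions that guarantee
descent;
\item a property of the instance which ensures that the table can be filled in.
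\end{itemize}

\subsection{Ranking tables}

\begin{defi}
A \emph{context} is a pair $(f,S)$ with $S\subseteq\Var(f)$. It is \emph{proper}
if $S\ne\Var(f)$. For $G:f\to g$, there is a \emph{move}
$(f,S)\xrightarrow{G}(g,T)$ if there is a bijection $\mu:S\to T$ such that
$x\warc\mu(x)$ is a non-strict arc of $G$ for every $x\in S$. The contexts and
moves form the \emph{context graph}.
\end{defi}

In particular, every $G:f\to g$ gives a move from $(f,\emptyset)$ to
$(g,\emptyset)$.

\begin{defi}\label{def:table}
A \emph{ranking table} assigns a number $c(f,S)\in\N$ to every context. To every
proper context it also assigns a non-empty family $\U(f,S)$ of non-empty subsets
of $\Var(f)\setminus S$. Every move $(f,S)\xrightarrow{G}(g,T)$ must satisfy one
of the following conditions.
\begin{itemize}
\item[(T1)] $c(f,S)>c(g,T)$.
\item[(T2)] $c(f,S)=c(g,T)$, both contexts are proper, and for every
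$U\in\U(f,S)$ there is $U'\in\U(g,T)$ with $U'\subseteq\Img(U,G)$.
\end{itemize}
\end{defi}

A table defines a system of equations. We let
$R_{f,\Var(f)}=\tup{c(f,\Var(f))}$, and for proper contexts,
\begin{equation}\label{eq:system}
R_{f,S}=\tup{c(f,S)}\cdot\min_{U\in\U(f,S)}\ \max_{x\in U}\
\big(\tup{x}\cdot R_{f,S+x}\big).
\end{equation}
The value $R_{f,S}(\sigma)$ is a tuple of length $2(n-|S|)+1$.

\begin{lem}\label{lem:sound}
For every ranking table, $\rho_f=R_{f,\emptyset}$ is a ranking function.
\end{lem}

\begin{proof}
Fix $G:f\to g$ and a transition $G\models\sigma\mapsto\sigma'$. We prove that
$R_{f,S}(\sigma)>R_{g,T}(\sigma')$ for every move $(f,S)\xrightarrow{G}(g,T)$, by
induction on $n-|S|$. The lemma is the case $S=T=\emptyset$.

Under (T1) the first entries decide the comparison. This covers $|S|=n$. Under
(T2) the first entries are equal. Let $U\in\U(f,S)$ attain the minimum
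in~\eqref{eq:system} at $\sigma$, and let $U'$ be given by (T2). Let $y\in U'$
attain the maximum over $U'$ at $\sigma'$. There is an arc $x\to y$ of $G$ with
$x\in U$. We claim that
\begin{equation}\label{eq:step}
\tup{\sigma(x)}\cdot R_{f,S+x}(\sigma)>\tup{\sigma'(y)}\cdot R_{g,T+y}(\sigma').
\end{equation}
If the arc is strict, then $\sigma(x)>\sigma'(y)$ and the claim holds. Otherwise
$\sigma(x)\ge\sigma'(y)$. Since $x\notin S$ and $y\notin T$, the arc extends the
bijection from $S$ to $T$. So $(f,S+x)\xrightarrow{G}(g,T+y)$ is a move, and the
claim follows from the induction hypothesis.

The min--max in $R_{f,S}(\sigma)$ equals the maximum over $U$, so it is at least
the left side of~\eqref{eq:step}. The min--max in $R_{g,T}(\sigma')$ is at most
the maximum over $U'$, which is the right side.
\end{proof}

\subsection{The residual instance}

Moves preserve the cardinality of the set. For each $k$, number the SCCs of
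contexts with $|S|=k$ in reverse topological order, starting from $0$. From now
on, $c(f,S)$ is the number of the SCC of $(f,S)$, unless stated otherwise. Thus
$c(f,S)<m\binom{n}{|S|}$. A move is \emph{internal} if its ends lie in one SCC.
Internal moves preserve $c$, and all other moves satisfy (T1).

\begin{defi}
The \emph{residual instance} $\R$ has the proper contexts as flow-points. The
variables of $(f,S)$ are (a copy of) $\Var(f)\setminus S$. Every internal move
$(f,S)\xrightarrow{G}(g,T)$ between proper contexts contributes a graph, obtained
from $G$ by deleting the sources in $S$ and the targets in $T$.
\end{defi}

By construction, every edge in the CFG of $\R$ lies within an SCC.

\begin{defi}
An instance has the \emph{avoidance property} if the following holds for every
infinite walk
$(f_0,S_0)\xrightarrow{G_1}(f_1,S_1)\xrightarrow{G_2}\cdots$ in its context
graph: the multipath $G_1G_2\cdots$ has an infinite thread $(y_t)$ with
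$y_t\notin S_t$ for all sufficiently large $t$.
\end{defi}

Given such a walk, choose a bijection for each move. The bijections link up into
$|S_0|$ threads without strict arcs, which together cover the sets $S_t$. We call
them the \emph{frozen threads} of the walk. A thread that meets the sets $S_t$
infinitely often must meet one frozen thread infinitely often.

\begin{lem}\label{lem:residual}
Assume the avoidance property. Then every internal move joins proper contexts,
and every finite multipath of $\R$ has a complete thread.
\end{lem}

\begin{proof}
Let $W$ be a non-empty finite walk of internal moves. It lies in one SCC, so it
extends to a closed walk. Repeat the closed walk forever and apply the avoidance
property. On a sufficiently late copy of $W$, the resulting thread spans $W$ and
stays outside the sets of all its contexts. So these contexts are proper, and the
thread is a complete thread of the corresponding multipath of $\R$.
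\end{proof}

\begin{thm}\label{thm:avoid}
An instance with the avoidance property has a ranking function given by equations
of size at most $n3^{n-1}$ per flow-point. They can be computed in time
$(m+e)2^{O(n)}$.
\end{thm}

\begin{proof}
Let $\U(f,S)$ be the family of end sets of $\R$ at $(f,S)$. It contains
$\Var(f)\setminus S$, and its members are non-empty by Lemma~\ref{lem:residual}.
An internal move $(f,S)\xrightarrow{G}(g,T)$ satisfies (T2) with
$U'=\Img(U,G)\setminus T$. So we have a ranking table, and Lemma~\ref{lem:sound}
applies.

The equations for $f$ have at most one occurrence for each triple $(S,U,x)$ with
$S\cap U=\emptyset$ and $x\in U$. There are $n3^{n-1}$ such triples. The moves
are found by at most $4^n$ bipartite matching tests per graph. The end sets are
found by a graph search over at most $m3^n$ triples $(f,S,U)$.
\end{proof}

\section{Fan-out Free and Fan-in Free SCT}\label{sec:fan}

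For these classes one of the two operators in~\eqref{eq:system} can be dropped,
and the table needs just one set of variables per context.

\subsection{The ranking function}

\begin{lem}\label{lem:fanavoid}
A terminating instance that is fan-out free or fan-in free has the avoidance
property.
\end{lem}

\begin{proof}
Given an infinite walk in the context graph, take an infinitely descending thread
of its multipath. Suppose that it meets the sets $S_t$ infinitely often. Then it
meets some frozen thread at two layers between which it uses a strict arc. Between
these layers we have two different paths with the same endpoints. They part at a
node with two outgoing arcs, and rejoin at a node with two incoming arcs. So the
instance is neither fan-out free nor fan-in free.
\end{proof}

\begin{thm}\label{thm:fan}
Let $\G$ be a terminating fan-out free instance. There are numbers
$0\le c(f,S)<m\binom{n}{|S|}$, and non-empty sets
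$P(f,S)\subseteq\Var(f)\setminus S$ for the proper contexts, such that the
equations
\[
R_{f,\Var(f)}=\tup{c(f,\Var(f))},\qquad
R_{f,S}=\tup{c(f,S)}\cdot\min_{x\in P(f,S)}\big(\tup{x}\cdot R_{f,S+x}\big)
\]
define a ranking function $\rho_f=R_{f,\emptyset}$. They have size at most
$n2^{n-1}$ per flow-point and can be computed in time $O((m+e)n2^n)$.

For a terminating fan-in free instance, the same holds with $\max$ in place of
$\min$.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:fanavoid} and~\ref{lem:residual}, internal moves join proper
contexts, and every finite multipath of $\R$ has a complete thread. Reading the
threads backwards, we see that the latter holds for $\R^t$ too.

Suppose that $\G$ is fan-out free. Then so is $\R$. Let $P(f,S)$ be the part of
its largest thread preserver at $(f,S)$. This set is non-empty by
Lemma~\ref{lem:tp}. Put $\U(f,S)=\{\{x\}\mid x\in P(f,S)\}$. For an internal move
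$(f,S)\xrightarrow{G}(g,T)$, every $x\in P(f,S)$ has an arc to some
$y\in P(g,T)$, which is (T2).

Suppose that $\G$ is fan-in free. Then $\R^t$ is fan-out free. Let $P(f,S)$ be
the part of the largest thread preserver of $\R^t$ at $(f,S)$, again non-empty by
Lemma~\ref{lem:tp}. Put $\U(f,S)=\{P(f,S)\}$. For an internal move, every
$y\in P(g,T)$ has an arc from some $x\in P(f,S)$. Thus
$P(g,T)\subseteq\Img(P(f,S),G)$, which is (T2).

In both cases~\eqref{eq:system} takes the stated form, and Lemma~\ref{lem:sound}
applies. The size is at most $\sum_S(n-|S|)=n2^{n-1}$.

A move is determined by $G$ and $S$ in the first case, and by $G$ and $T$ in the
second. So there are at most $e2^n$ candidates, each checked in time $O(n)$. The
context graph and $\R$ have size $O((m+e)n2^n)$. The SCCs and the thread preserver
are computed in time linear in this size.
\end{proof}

\subsection{The size of a single expression}

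Fix $f$. A \emph{chain} from $S$ to $T$ is a sequence $S=S_0,S_1,\dots,S_k=T$ in
which $S_i=S_{i-1}+y_i$ with $y_i\in P(f,S_{i-1})$. Its vector is
$\tup{y_1,c(f,S_1),\dots,y_k,c(f,S_k)}$. By~\eqref{eq:distr}, $\rho_f$ is
$\tup{c(f,\emptyset)}$ followed by the minimum (or maximum) of the vectors of all
chains from $\emptyset$ to $\Var(f)$. There are at most $n!$ such chains, so
Theorem~\ref{thm:fan} implies Theorem~\ref{thm:BL}.

A better way to remove the names is to cut each chain in the middle. Molina Lovett
and Shallit~\cite{MS} use this device to write a regular expression for all
permutations. Define
\[
L(1)=1,\qquad
L(k)=\binom{k}{\lfloor k/2\rfloor}\big(L(\lfloor k/2\rfloor)+L(\lceil k/2\rceil)\big)
\quad(k\ge2).
\]

\begin{thm}\label{thm:expr}
Each function $\rho_f$ of Theorem~\ref{thm:fan} has an expression of size at most
$L(n)\le4^{n-1}$, which uses only concatenation and $\min$ (respectively,
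$\max$).
\end{thm}

\begin{proof}
We treat $\min$; the other case is identical. Suppose that there is a chain from
$S$ to $T$, and let $k=|T\setminus S|\ge1$. We define an expression $X(S,T)$ for
the least vector of such a chain. If $T=S+y$, it is $\tup{y,c(f,T)}$. Otherwise
let
\[
X(S,T)=\min_M\big(X(S,M)\cdot X(M,T)\big),
\]
where $M$ ranges over the sets of size $|S|+\lfloor k/2\rfloor$ that lie on a
chain from $S$ to $T$. Any chain from $S$ to $M$ can be followed by any chain from
$M$ to $T$, so this is correct by~\eqref{eq:distr}. By induction, the size of
$X(S,T)$ is at most $L(k)$. Finally,
$\rho_f=\tup{c(f,\emptyset)}\cdot X(\emptyset,\Var(f))$.

For $j\ge1$ we have $\binom{2j}{j}\le\frac12 4^j$ and
$\binom{2j+1}{j}\le\frac34 4^j$. Induction now gives
$L(2j)\le\frac12 4^j\cdot2\cdot4^{j-1}=4^{2j-1}$ and
$L(2j+1)\le\frac34 4^j(4^{j-1}+4^j)<4^{2j}$.
\end{proof}

\subsection{An example}

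The worked example of~\cite[\S4]{BL09} has one flow-point and the graphs
\[
G_1=\{x\sarc y,\ y\sarc y\},\qquad G_2=\{x\sarc x,\ y\warc x\}.
\]
Apart from two loops at $\emptyset$, the only move is
$\{y\}\xrightarrow{G_2}\{x\}$. So $c(\{y\})=1$, and the other three constants are
$0$. Every variable has an outgoing arc in both graphs, so
$P(\emptyset)=\{x,y\}$. We obtain
\[
\rho=\tup{0}\cdot\min\big(\tup{x,0,y,0},\ \tup{y,1,x,0}\big).
\]

\section{General SCT}\label{sec:general}

In a general instance, a descending thread may leave a frozen thread and return
to it again and again, so the avoidance property can fail. Such a return cannot
happen in a run along which the frozen value really stays constant.
Ben-Amram~\cite{BA10} exploits this after splitting each flow-point according to
the complete ordering of its variables. We split it only according to the
comparisons that can be involved in such a return.

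\subsection{Critical pairs}

\begin{defi}
The \emph{pair graph} of $\G$ has the nodes $(f,x,y)$ with $x,y\in\Var(f)$. It
has an edge $(f,x,y)\to(g,x',y')$ for each $G:f\to g$ that contains a non-strict
arc $x\warc x'$ and an arc $y\to y'$. The edge is \emph{strict} if the arc
$y\to y'$ is. An SCC of the pair graph is \emph{critical} if it contains a strict
edge and a node of the form $(h,z,z)$.

Let $K_f$ be the undirected graph on $\Var(f)$ in which distinct $x,y$ are
adjacent if $(f,x,y)$ or $(f,y,x)$ lies in a critical SCC. The \emph{critical
degree} $d$ of $\G$ is the maximum, over $f$, of the average degree of $K_f$.
\end{defi}

Thus $0\le d\le n-1$. The pair graph has $mn^2$ nodes and at most $en^4$ edges,
so $d$ is computable in polynomial time.

\begin{obs}\label{obs:zero}
Fan-out free, fan-in free and strict instances have critical degree $0$.
\end{obs}

Indeed, a critical SCC has a closed walk through $(h,z,z)$ and a strict edge. This
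gives a multipath with two complete threads from $z$ to $z$, one descending and
one not. None of the three classes allows that.

\begin{defi}
The \emph{pattern} of a store $\sigma$ at $f$ records, for every edge $\{x,y\}$
of $K_f$, whether $\sigma(x)$ is smaller than, equal to or larger than
$\sigma(y)$.
\end{defi}

A store, or a transition, involves finitely many values. Replacing them by their
ranks preserves all comparisons. It therefore suffices to consider the patterns
of stores over $\N$. The next lemma adapts the standard fact that an acyclic
orientation is determined by its out-degrees.

\begin{lem}\label{lem:patterns}
There are at most $(2d+1)^n$ patterns at each flow-point.
\end{lem}

\begin{proof}
For a store $\tau$ let $\nu_\tau(x)=\sum_y\sgn(\tau(x)-\tau(y))$, where $y$
ranges over the neighbours of $x$ in $K_f$. For any stores $\sigma,\tau$,
\[
\sum_x\sigma(x)\nu_\tau(x)
=\sum_{\{x,y\}\in K_f}(\sigma(x)-\sigma(y))\sgn(\tau(x)-\tau(y))
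\le\sum_{\{x,y\}\in K_f}|\sigma(x)-\sigma(y)|
=\sum_x\sigma(x)\nu_\sigma(x).
\]
If $\nu_\sigma=\nu_\tau$, equality holds in every term. So every strict
inequality that $\sigma$ satisfies on an edge is satisfied by $\tau$. By symmetry
the converse holds too, and the two patterns are equal.

If $x$ has degree $d_x$, then $\nu_\tau(x)$ is an integer in $[-d_x,d_x]$. The
number of patterns is thus at most $\prod_x(2d_x+1)$. This is at most $(2d+1)^n$,
by the inequality of arithmetic and geometric means.
\end{proof}

\subsection{The refined instance}

For $G:f\to g$ and patterns $\lambda$ at $f$ and $\lambda'$ at $g$, let
$\Theta(G,\lambda,\lambda')$ be the set of transitions
$G\models\sigma\mapsto\sigma'$ over $\N$ in which $\sigma$ has pattern $\lambda$
and $\sigma'$ has pattern $\lambda'$.

\begin{defi}
The \emph{refined instance} $\G^*$ has a flow-point $(f,\lambda)$ for every
pattern $\lambda$ at $f$, with the variables of $f$. Whenever
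$\Theta(G,\lambda,\lambda')$ is non-empty, $\G^*$ has a copy of $G$ from
$(f,\lambda)$ to $(g,\lambda')$. The copy has the same arcs as $G$, labelled as
follows. An arc $x\to y$ is non-strict if some transition in
$\Theta(G,\lambda,\lambda')$ has $\sigma(x)=\sigma'(y)$, and is strict otherwise.
\end{defi}

An arc that is non-strict in the copy is non-strict in $G$. Also, every
transition of $G$ is a transition of the copy that corresponds to the patterns of
its two stores.

\begin{lem}\label{lem:refined}
If $\G$ is terminating, then $\G^*$ has the avoidance property.
\end{lem}

\begin{proof}
Consider an infinite walk through contexts $((f_t,\lambda_t),S_t)$ of $\G^*$. Let
$G_1G_2\cdots$ be the underlying multipath of $\G$, with its original labels. It
has an infinitely descending thread $(y_t)$, which is also a thread of the copies.
Suppose that $y_t\in S_t$ infinitely often. Then some frozen thread $(x_t)$
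satisfies $x_t=y_t$ infinitely often.

The nodes $(f_t,x_t,y_t)$ form an infinite walk in the pair graph of $\G$. From
some time $t_0$ on, it stays in one SCC. It has infinitely many strict edges and
infinitely many nodes with $x_t=y_t$, so this SCC is critical. For $t\ge t_0$, the
variables $x_t$ and $y_t$ are therefore equal or adjacent in $K_{f_t}$. Hence all
stores $\sigma$ with pattern $\lambda_t$ give $\sigma(x_t)-\sigma(y_t)$ the same
sign, which we call $\varepsilon_t\in\{-1,0,1\}$.

Let $t\ge t_0$. The arc $x_t\to x_{t+1}$ is non-strict in $\G^*$. So some
transition in $\Theta(G_{t+1},\lambda_t,\lambda_{t+1})$ has
$\sigma(x_t)=\sigma'(x_{t+1})$. For this transition,
\[
\sigma'(x_{t+1})-\sigma'(y_{t+1})\ \ge\ \sigma(x_t)-\sigma(y_t),
\]
and the inequality is strict if $y_t\to y_{t+1}$ is strict in $G_{t+1}$. Thus
$\varepsilon_{t+1}\ge\varepsilon_t$, and at a strict arc we cannot have
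$\varepsilon_t=\varepsilon_{t+1}=0$. But $\varepsilon_t=0$ infinitely often, so by
monotonicity $\varepsilon_t=0$ for all large $t$. This contradicts the infinite
descent of $(y_t)$.
\end{proof}

\begin{thm}\label{thm:general}
Let $\G$ be a terminating instance of critical degree $d$. It has a ranking
function in which each $\rho_f$ is defined by at most $(2d+1)^n$ cases. Each case
has a guard of at most $dn/2$ comparisons between variables, and a
system~\eqref{eq:system} of size at most $n3^{n-1}$. The total size, including
guards, is at most $n(6d+3)^n$ per flow-point. The function can be constructed in
time $(m+e)2^{O(n\log(d+2))}$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:refined} and Theorem~\ref{thm:avoid}, $\G^*$ has a ranking
function $\rho^*$ with systems of the stated size. Define
$\rho_f(\sigma)=\rho^*_{(f,\lambda)}(\sigma)$, where $\lambda$ is the pattern of
$\sigma$. Every transition of $\G$ is a transition of $\G^*$ between the
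corresponding flow-points, so $\rho$ is a ranking function.
Lemma~\ref{lem:patterns} bounds the number of cases. A guard has at most
$dn\le n3^{n-1}$ occurrences of variables, so the total size is at most
$2n3^{n-1}(2d+1)^n\le n(6d+3)^n$.

A conjunction of order constraints is satisfiable over $\N$ exactly when its
constraint graph has no cycle through a strict constraint. This can be tested in
polynomial time. We can therefore list the patterns by backtracking over the edges
of $K_f$, in polynomial time per pattern. We can also decide the existence and the
labels of each copy in polynomial time. Finally, $\G^*$ has at most $m(2d+1)^n$
flow-points and $e(2d+1)^{2n}$ graphs, so the time bound follows from
Theorem~\ref{thm:avoid}.
\end{proof}

For $d=0$ there is a single case and no guard. For $d$ close to $n$,
Theorem~\ref{thm:BA} gives a better bound, by a factor of $2^{O(n)}$.

\section{Lower Bounds}\label{sec:lower}

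We consider three measures in turn: the number of vectors, the size of equations
and expressions, and the length of an arbitrary description. Throughout this
section $\Val=\N$, and instances have a single flow-point, which we omit from the
notation.

\subsection{Ranking functions with multisets}

We use the framework of~\cite[\S6]{BL09}. A \emph{set-vector} is a tuple
$\tup{c_0,A_1,c_1,\dots,A_r,c_r}$, with $r\ge0$, where the $c_i$ are constants and
the $A_i$ are pairwise disjoint, non-empty sets of variables. The sets need not
cover all variables. The vectors of~\cite{BL09} are included, by taking $c_0=0$.
In a store, each set evaluates to a multiset of values.

In the \emph{simple multiset order} (SMO), a multiset of larger cardinality is
larger. For equal cardinalities, $A>B$ if the elements can be paired so that each
element of $A$ is at least its partner, and one is larger. Fix any strict partial
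order on multisets that extends SMO, and compare tuples lexicographically. The
multiset order and the dual multiset order, as used in~\cite{BL09}, are both
extensions of SMO.

For a permutation $\pi$ of $\{1,\dots,n\}$ and a sequence $a=(a_1<\dots<a_n)$,
let $[\pi,a]$ be the store that gives $x_{\pi(s)}$ the value $a_s$. A function
$\rho$ from stores to such tuples is \emph{VSO} (vectors selected by order) if for
every $\pi$ there is a set-vector $\mathbf v_\pi$ such that, for all $a$,
$\rho[\pi,a]$ is the value of $\mathbf v_\pi$ in $[\pi,a]$. This condition places
no restriction on stores with ties.

\begin{thm}\label{thm:multisets}
For $n\ge2$ there is a terminating fan-out free instance $\E_n$, with $n$
variables and $n(n-1)$ graphs, such that every VSO ranking function for it uses
$n!$ different set-vectors. This holds for every extension of SMO. It also holds
for the fan-in free instance $\E_n^t$.
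\end{thm}

By Theorem~\ref{thm:BL}, the bound is exact. We first define the instance and
check termination. We then exhibit some of its runs, and deduce the shape of
$\mathbf v_\pi$ from them.

\subsubsection*{Construction \thesection.1: the instance $\E_n$}

For all $i\ne j$, the graph $E_{ij}$ has the following arcs:
\begin{itemize}
\item $x_i\sarc x_i$;
\item $x_j\warc x_i$ if $j>i$, and $x_j\sarc x_i$ if $j<i$;
\item $x_k\warc x_k$ for all $k\notin\{i,j\}$.
\end{itemize}
This is the loop of the introduction. In a move of $E_{ij}$ from a set $S$ we have
$x_i\notin S$. Either $x_j\in S$ is replaced by the variable $x_i$ of smaller
index, or $S$ is unchanged and every variable outside $S$ has an arc to a variable
outside $S$. So~\eqref{eq:example} comes from a ranking table.

\begin{lem}
$\E_n$ satisfies SCT.
\end{lem}

\begin{proof}
Say that $E_{ij}$ \emph{involves} $i$ and $j$. In an infinite multipath, let $I$
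be the set of indices involved infinitely often. Discard a prefix so that no other
index is involved. Every variable has exactly one outgoing arc in every graph. So
a thread that starts at an index in $I$ continues forever and stays in $I$.
Infinitely many of its steps involve its current index. Each of these steps is
strict or lowers the index, and all other steps keep the index. Hence infinitely
many steps are strict.
\end{proof}

\begin{lem}\label{lem:runs}
Let $1\le t<n$, and suppose that $\pi(s)=\pi'(s)$ and $a_s=b_s$ for all $s<t$.
There is a non-empty run from $[\pi,a]$ to $[\pi',b]$ in each of the following
cases:
\begin{itemize}
\item[(i)] $b_t+n\le a_t$;
\item[(ii)] $b_t=a_t$, $\ a_t+n\le a_{t+1}$ and $\pi'(t)<\pi(t)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $i=\pi'(t)$. Apply $E_{ij}$ once for each
$j\in\{\pi'(t+1),\dots,\pi'(n)\}$. No arc of $E_{ij}$ enters $x_j$, so this step
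can give $x_j$ its final value. Variables other than $x_i$ and $x_j$ keep their
values. Over the $n-t$ steps, give $x_i$ the successive values
$b_t+(n-t-1),\dots,b_t+1,b_t$. We must check the arcs that enter $x_i$.

In case (i), all these values are below $a_t$, while $x_i$ and all the $x_j$ start
at $a_t$ or above. In case (ii), the index $\pi(t)$ is one of the $j$, and we take
it last. The assigned values are below $a_{t+1}$, while $x_i$ and the other $x_j$
start at $a_{t+1}$ or above. The last step lowers $x_i$ to $a_t$, the current
value of $x_{\pi(t)}$. This is allowed, since $\pi(t)>i$ makes the arc non-strict.
\end{proof}

\begin{lem}\label{lem:singletons}
Let $\rho$ be a VSO ranking function for $\E_n$. For every $\pi$ and every
$1\le t<n$, the vector $\mathbf v_\pi$ has a $t$-th set, and this set is
$\{x_{\pi(t)}\}$.
\end{lem}

\begin{proof}
We use induction on $t$. Let $\Pi$ consist of all permutations with some fixed
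first $t-1$ values. Define increasing sequences $a$ and $b$ by
\[
a_s=2ns,\qquad
b_s=\begin{cases}a_s& s<t,\\ a_t-n& s=t,\\ a_n+s& s>t.\end{cases}
\]
Let $b'$ agree with $b$, except that $b'_t=a_t$. By Lemma~\ref{lem:runs}, for
$\pi,\pi'\in\Pi$ we have
\begin{align}
\rho[\pi,a]&>\rho[\pi',b], \label{eq:one}\\
\rho[\pi,a]&>\rho[\pi',b']\qquad\text{if }\pi'(t)<\pi(t). \label{eq:two}
\end{align}

By the induction hypothesis, the first $t-1$ sets are the same in all
$\mathbf v_\pi$ with $\pi\in\Pi$, and have the same values in all these stores.
The constants $c_0,\dots,c_{t-1}$ also agree. Otherwise the first disagreement
between two vectors would violate~\eqref{eq:one}, either for $(\pi,\pi')$ or for
$(\pi',\pi)$. Taking $\pi'=\pi$ in~\eqref{eq:one} shows that $\mathbf v_\pi$ does
not end at $c_{t-1}$. Let $A_\pi$ be its $t$-th set. Using~\eqref{eq:one} in both
directions again, we see that all the sets $A_\pi$ have the same cardinality $k$.

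By disjointness, $A_\pi\subseteq\{x_{\pi(t)},\dots,x_{\pi(n)}\}$. If
$x_{\pi(t)}\notin A_\pi$, every member of $A_\pi$ is larger in $[\pi,b]$ than in
$[\pi,a]$, contrary to~\eqref{eq:one}. So $x_{\pi(t)}\in A_\pi$ for all
$\pi\in\Pi$.

Suppose that $k\ge2$. Since $t<n$, we can choose $\pi,\pi'\in\Pi$ with
$\pi'(t)<\pi(t)$. The value of $A_\pi$ in $[\pi,a]$ consists of $a_t$ and $k-1$
numbers that are at most $a_n$. The value of $A_{\pi'}$ in $[\pi',b']$ consists of
$a_t$ and $k-1$ numbers that exceed $a_n$. The second multiset is larger in SMO,
contrary to~\eqref{eq:two}. Hence $k=1$.
\end{proof}

The lemma shows that $\mathbf v_\pi$ determines $\pi$, which proves
Theorem~\ref{thm:multisets} for $\E_n$.

For $\E_n^t$, choose $N$ larger than all values in the finitely many runs used
above. Replacing each value $v$ by $N-v$ and reversing time turns them into runs
of $\E_n^t$. So~\eqref{eq:one} and~\eqref{eq:two} hold for the reflected stores,
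with the inequalities reversed. Reflection also reverses the two SMO comparisons
between multisets of equal size that the proof uses. The arguments about constants
and cardinalities are symmetric. Thus the lemma holds for $\E_n^t$, with $\pi$
listing the variables in decreasing order of value. This completes the proof of
the theorem.

\subsection{Equations and expressions}

Call an expression or system \emph{simple} if it uses only one of $\min$ and
$\max$, and expanding it by~\eqref{eq:distr} gives a set of simple vectors. Call a
system \emph{right-linear} if no name occurs within the left operand of a
concatenation. The systems of Theorem~\ref{thm:fan} are simple and right-linear,
and the expressions of Theorem~\ref{thm:expr} are simple. Neither bound can be
lowered within these formats.

\begin{thm}\label{thm:optimal}
Let $n\ge2$. A simple right-linear system that ranks $\E_n$ or $\E_n^t$ has size
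at least $n2^{n-1}$. A simple expression that ranks either instance has size at
least $L(n)$.
\end{thm}

\begin{proof}
A minimum or maximum of simple vectors is a VSO function whose sets are
singletons. By Lemma~\ref{lem:singletons} and its transposed version, every
ordering of the variables occurs in some vector of the expansion. Erase the
constants, and read $\min$ or $\max$ as union. The result defines exactly the
language of all permutations of the $n$ variables.

By the main theorem of~\cite{MS}, every regular expression for this language has
at least $L(n)$ occurrences of letters. This proves the second claim.

For the first we use a standard cut-and-paste argument. For each $S$ and
$x\notin S$, choose a permutation $uxv$ in which $u$ lists $S$. Choose a
derivation of this word, and record the occurrence of $x$ in the system that it
uses. By right-linearity, the words that can follow an occurrence do not depend on
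how it was reached. So if the words $uxv$ and $u'xv'$ chosen for $(S,x)$ and
$(S',x)$ record the same occurrence, then $uxv'$ is in the language. Since it is a
permutation, $S=S'$. Hence the $n2^{n-1}$ pairs $(S,x)$ record distinct
occurrences.
\end{proof}

\subsection{Free-form ranking functions}

The bounds so far depend on a format. For unrestricted programs, complexity
assumptions rule out ranking functions of polynomial complexity; see~\cite{BA09}
and~\cite[\S6]{BL09}. We now give an unconditional bound in terms of $n$ and $d$.

A \emph{description scheme} is any partial map that assigns to a binary string a
function on stores, together with a well-founded order on its range. The scheme
need not be computable. A description must determine the function by itself,
without access to the instance.

\begin{thm}\label{thm:bits}
Fix $n\ge5$ and a description scheme for stores with $n$ variables.
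\begin{itemize}
\item[(a)] Some terminating fan-out free instance has no ranking function with a
description shorter than $3^{\lfloor(n-2)/3\rfloor}$ bits. The same is true of
some terminating fan-in free instance.
\item[(b)] For every integer $1\le d\le n-3$, some terminating instance of
critical degree at most $d$ has no ranking function with a description shorter
than
\[
B_{d+1}^{\lfloor(n-2)/(d+1)\rfloor}\ \ge\ (d+1)^{(n-2)/4}\quad\text{bits}.
\]
\end{itemize}
\end{thm}

\subsubsection*{Construction \thesection.2: the instances $\G_\beta$}

Set two variables $p,q$ aside. Graphs $T_1,\dots,T_N$ on the other $n-2$ variables
form a \emph{family of tests} if
\begin{itemize}
\item[(A)] for each $i$ there is a store $\sigma_i$ with
$T_i\models\sigma_i\mapsto\sigma_i$;
\item[(B)] every infinite multipath in which two different $T_i$ occur infinitely
often has an infinitely descending thread.
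\end{itemize}
For $\beta\in\{p,q\}^N$, the instance $\G_\beta$ consists of the graphs
$T_i\cup\{\beta_i\sarc\beta_i\}$, for $1\le i\le N$.

\begin{lem}\label{lem:tests}
Every $\G_\beta$ is terminating, and no two of them have a common ranking
function. The same holds for their transposes.
\end{lem}

\begin{proof}
In an infinite multipath, either (B) applies, or from some point on only one
graph occurs. In the second case its strict loop at $p$ or $q$ gives infinite
descent.

Suppose that $\beta_i=p$ and $\beta'_i=q$. Extend $\sigma_i$ to a store $\sigma$
by $(p,q)=(1,0)$, and to a store $\tau$ by $(p,q)=(0,1)$. Then $\G_\beta$ has the
transition $\sigma\mapsto\tau$, and $\G_{\beta'}$ has $\tau\mapsto\sigma$. No
function decreases on both.

Transposition preserves termination. It also preserves (A), by reflecting the
values of $\sigma_i$, and the second argument uses only (A).
\end{proof}

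There are $2^N$ instances, and fewer than $2^N$ strings of length below $N$. So
some $\G_\beta$ has no ranking function with a description shorter than $N$ bits,
and the same holds for some $\G_\beta^t$. It remains to supply the tests.

\begin{proof}[Proof of Theorem~\ref{thm:bits}]
(a) Form $\lfloor(n-2)/3\rfloor$ disjoint triples of variables other than $p,q$.
Variables left over get no arcs. A test chooses a leader $z$ in each triple. It
has the arc $z\warc z$, and the arcs $x\sarc z$ for the other two members $x$ of
the triple. There are $3^{\lfloor(n-2)/3\rfloor}$ tests, and the instances
$\G_\beta$ are fan-out free.

For (A), give the leaders the value $0$ and the other variables the value $1$. For
(B), take a triple in which the two recurring tests differ. The thread that
follows the leaders of this triple changes variable infinitely often, and every
change uses a strict arc.

(b) Form $r=\lfloor(n-2)/(d+1)\rfloor$ disjoint blocks of $d+1$ variables other
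than $p,q$. Again the rest get no arcs. A test chooses an ordering with ties on
each block. For $x,y$ in one block, it has the arc $x\sarc y$ if $x$ is above $y$,
and the arc $x\warc y$ if they are tied or identical. There are $B_{d+1}^{\,r}$
tests.

For (A), take a store that realizes the chosen orderings. For (B), consider two
different recurring tests. Some block has variables $x,y$ such that $x$ is above
$y$ in one of the tests but not in the other. The first test has the arc
$x\sarc y$, and the second has an arc $y\to x$. Every test has loops at $x$ and
$y$. A thread can thus wait at $x$ for the first test, move strictly to $y$, wait
for the second test, return to $x$, and repeat forever.

No arc joins a block to a variable outside it, and the variables outside the
blocks have no non-strict arcs. So every edge of the graph $K_f$ lies within a
block, and the critical degree is at most $d$. Finally,
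$B_{d+1}\ge(d+1)!\ge(d+1)^{(d+1)/2}$ and $r\ge(n-2)/(2d+2)$, which gives the
displayed inequality.
\end{proof}

\begin{cor}\label{cor:tight}
Let $n\ge5$, and let $d$ be an integer with $0\le d\le n-1$. Consider terminating
instances with one flow-point, $n$ variables and critical degree at most $d$.
Under the best description scheme, the worst-case length of a shortest ranking
function is $2^{\Theta(n\log(d+2))}$ bits.
\end{cor}

\begin{proof}
The upper bound is Theorem~\ref{thm:general}, since every symbol in it takes
$n^{O(1)}$ bits. For $d=0$, the lower bound is Theorem~\ref{thm:bits}(a) with
Observation~\ref{obs:zero}. For $d\ge1$, it is Theorem~\ref{thm:bits}(b) applied
to $\min(d,n-3)$.
\end{proof}

Taking $d=n-3$ shows that general SCT requires $B_{n-2}$ bits. A new element can
be inserted into an ordering of $k-1$ elements in at most $2k-1$ ways, so
$B_n\le4n^2B_{n-2}$. Hence the size in Theorem~\ref{thm:BA} is optimal, up to a
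factor polynomial in $n$, among all representations.

The instances $\G_\beta$ have exponentially many graphs. This cannot be avoided in
a bound for all description schemes, since an instance is itself a description of
the function that our algorithm computes from it.

\section{Conclusion}\label{sec:concl}

A ranking function for a fan-out free or fan-in free instance may have to return
$n!$ different vectors, with or without multisets. It can nevertheless be written
down, and found, at a cost of $2^{O(n)}$, because a set of frozen variables can be
treated without regard to its order. For general instances, the critical degree
determines the worst-case size up to a constant factor in the exponent.

We leave three questions open.
\begin{itemize}
\item For fan-out free instances, the worst-case number of bits lies between
$3^{n/3}$ and $2^n$, up to polynomial factors. What is the correct base?
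\item Can the factor $3^n$ in Theorem~\ref{thm:avoid} be reduced to $2^n$? Can the
equations there be replaced by one expression of size $2^{O(n)}$, using
concatenation, $\min$ and $\max$? The proof of Theorem~\ref{thm:expr} does not
handle alternating operators.
\item Is there a counterpart of the critical degree for the monotonicity
constraints of~\cite{BA10}, where a transition may itself compare variables?
\end{itemize}

\end{document}
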